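\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Pg}{\mathbb{P}^{\mathrm{game}}}
\newcommand{\Pm}{\mathbb{P}^{\mathrm{meas}}}
\newcommand{\Eg}{\mathbb{E}^{\mathrm{game}}}
\newcommand{\Em}{\mathbb{E}^{\mathrm{meas}}}
\newcommand{\WO}{\mathrm{WO}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Prequential probability:\\
  the scope of game-theoretic = measure-theoretic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Vovk proved that, for binary outcomes, game-theoretic and measure-theoretic
  prequential probability agree on analytic events.
  This article studies how far the equality extends.
  We prove it for all Polish outcome spaces and upper semianalytic payoffs,
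  either bounded under convex prices or unbounded under sublinear prices,
  and we show that Borel gambling strategies suffice.
  Beyond the analytic events the picture changes, even for binary outcomes.
  The equality fails for a universally measurable event.
  For coanalytic events it is false in the constructible universe
  and true if there is a measurable cardinal.
  When the forecasts come from a non-trivial countable set,
  the equality for coanalytic events is equivalent
  to the perfect set property of coanalytic sets.
\end{abstract}

\section{Background}

In Dawid's prequential framework \cite{dawid} a forecaster is judged
only by the forecasts he has issued and the outcomes that followed them.
Let $Y$ be a Polish space.

\bigskip
\noindent\textsc{Prequential protocol}

\smallskip
\noindent FOR $n=1,2,\dots$:\\
\hspace*{2em}Forecaster announces a probability measure $p_n$ on $Y$.\\
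\hspace*{2em}Reality announces $y_n\in Y$.\\
END FOR.

\bigskip
\noindent
The protocol is \emph{binary} if $Y=\{0,1\}$;
then we identify $p_n$ with $p_n(\{1\})\in[0,1]$.

Suppose we resolve to reject the forecasts if $(p_1,y_1,p_2,y_2,\dots)$
falls in a given set $E$.
We may defend this test by showing that $E$ is improbable
whenever the forecasts are the true conditional distributions of the outcomes,
whatever the underlying stochastic process.
Or we may exhibit a single gambling strategy that bets at Forecaster's odds,
never goes into debt, and turns a small stake into one monetary unit on $E$.
The first defence leads to the upper measure-theoretic probability $\Pm(E)$,
and the second to the upper game-theoretic probability $\Pg(E)$.

Vovk \cite{vovk} proved that $\Pg(E)=\Pm(E)$ if the protocol is binary
and $E$ is analytic.
His proof uses the compactness of the space of plays
and gives no measurability of the gambling strategy,
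and he left the case of general outcome spaces open.
We examine both restrictions in his theorem.
The one on outcomes can be removed.
The one on events cannot be relaxed to admit coanalytic events
without new axioms of set theory.

\section{This article}

Sections \ref{sec:game} and \ref{sec:measure} define the two upper
expectations in a setting that includes the prequential protocol.
Section \ref{sec:result} states the results and proves the easy inequality.
Theorem \ref{thm:main} is the equality for general outcome spaces,
Theorem \ref{thm:counter} gives counterexamples in ZFC,
and Theorems \ref{thm:exact} and \ref{thm:det} describe what happens
beyond the analytic events.
They are proved in Sections \ref{sec:proof}--\ref{sec:det}.

The subject goes back to Ville \cite{ville}, who considered a fixed
probability measure.
Shafer and Vovk (\cite{sv}, Theorem 9.7) treat finite outcome spaces.
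T'Joens and De Bock \cite{tjoens} treat imprecise models on finite state
spaces and ask whether the equality extends to all variables;
Theorem \ref{thm:counter} shows that it does not.
Frongillo \cite{frongillo} proves a minimax theorem for infinite outcome
spaces and a finite horizon, and conjectures an infinite-horizon version;
see Section \ref{sec:application}.

The closest predecessor of Theorem \ref{thm:main} is older
and is written in a different language.
Maitra, Purves, and Sudderth \cite{mps} show that, in a measurable gambling
house on a Polish space, the optimal probability of an analytic set
is the infimum of the optimal probabilities of the sets $\{\tau<\infty\}$
containing it, $\tau$ being a Borel stopping time.
They also treat bounded payoffs.
The equality for bounded payoffs under sublinear prices
should therefore be regarded as theirs in substance.
Theorem \ref{thm:main} adds convex prices, unbounded payoffs,
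and Borel capital processes, and its proof does not use their theorem.
We know of no earlier versions of Theorems \ref{thm:counter}
and \ref{thm:exact}.

Several ideas are borrowed.
Bounding the coordinates of a Suslin scheme is Choquet's device \cite{choquet},
and transfinite iteration of analytic operators comes from
\cite{dellacherie,mps}.
Lemma \ref{lem:levy} is a Borel, additive form of the game-theoretic
L\'evy law \cite{svt}.
The coding in Section \ref{sec:counter} was suggested by results of
Cicho\'n and Pawlikowski \cite{cp} and Hathaway \cite{hathaway}
on other ideals and orderings.
Theorem \ref{thm:det} adapts Martin's auxiliary game
\cite{martin98} (see also \cite{ms98}).

\subsection*{Some notation and definitions}

Let $\N:=\{1,2,\dots\}$.
For a non-empty Polish space $X$, let $\PP(X)$ be the Polish space
of probability measures on $X$, let $\Omega:=X^\infty$,
and let $S:=\bigcup_{n\ge0}X^n$ be the set of \emph{situations}.
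The empty sequence is $\Lambda$, the length of $s$ is $|s|$,
its extension by $x$ is $sx$,
and $\omega^n$ consists of the first $n$ terms of $\omega$.
We set $0\cdot\infty:=0$.

A function $f$ is \emph{upper semianalytic} (u.s.a.)\ if all sets $\{f>a\}$
are analytic, and \emph{lower semianalytic} if $-f$ is u.s.a.
Such functions are universally measurable.
The u.s.a.\ functions that are bounded above are closed under sums,
composition with Borel maps, countable infima, integration against Borel
kernels, and bounded suprema over a Polish variable.
Such a supremum, when finite, is attained to within any $\epsilon>0$
by a universally measurable selector.
See \cite{bs}, Lemma 7.30 and Propositions 7.47, 7.48, and 7.50.
We work in ZFC, except in Theorem \ref{thm:det}(b).

\section{Game-theoretic upper expectation}\label{sec:game}

A \emph{cost function} is a lower semianalytic
$c:S\times\PP(X)\to[0,\infty]$ with $\inf_\mu c(s,\mu)=0$ for all $s$.
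Fix one, and for $f:S\to[0,\infty]$ put
\begin{equation}\label{eq:T}
  Tf(s):=\sup_{\mu:\,c(s,\mu)<\infty}
  \left(\int_* f(sx)\,\mu(dx)-c(s,\mu)\right).
\end{equation}
Here $\int_*$ is the inner integral,
the supremum of the integrals of Borel minorants.
We regard $Tf(s)$ as the price in situation $s$
of a ticket paying $f(sx)$ after the next outcome $x$.
On measurable tickets prices are convex,
and they are sublinear if $c$ takes only the values $0$ and $\infty$.

A \emph{supermartingale} is any $V:S\to[0,\infty]$ with $TV\le V$.
For $\xi:\Omega\to[0,\infty]$ put
\begin{equation}\label{eq:game}
  \Eg\xi:=\inf\Bigl\{V(\Lambda)\Bigm|
  V\text{ is a supermartingale},\
  \forall\omega:\liminf_n V(\omega^n)\ge\xi(\omega)\Bigr\},
\end{equation}
and $\Pg(E):=\Eg 1_E$.
Inner integrals make the class of supermartingales as large as possible.
Theorem \ref{thm:main} says that the Borel ones already give the same infimum,
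so all intermediate measurability conventions do too.

The prequential protocol is the case $X=\PP(Y)\times Y$,
with $c(s,\mu)=0$ if $\mu=\delta_p\otimes p$ for some $p\in\PP(Y)$
and $c(s,\mu)=\infty$ otherwise.
In the binary protocol $TV\le V$ reads
\[
  (1-p)V(s,p,0)+pV(s,p,1)\le V(s)\qquad\text{for all $s$ and $p$}.
\]
So our supermartingales are the non-negative superfarthingales of \cite{vovk},
and $\Pg$ is the same as there.

The operator $T$ is monotone, $T0=0$, and $T(f+a)=Tf+a$ for constants $a\ge0$.
It maps bounded u.s.a.\ functions to bounded u.s.a.\ functions.
On universally measurable functions it commutes with increasing limits
of sequences and satisfies $T(\sum_i\lambda_if_i)\le\sum_i\lambda_iTf_i$
when $\lambda_i\ge0$ and $\sum_i\lambda_i\le1$.
Hence the class of supermartingales is closed under $T$ and under infima.
The universally measurable supermartingales are also closed
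under increasing limits and under such weighted sums.

Call $N\subseteq\Omega$ \emph{null} if some Borel supermartingale $Z$
with $Z(\Lambda)<\infty$ tends to $\infty$ on $N$.
Scaling down, we may assume $Z(\Lambda)\le1$.
Countable unions of null sets are null: use $\sum_i2^{-i}Z_i$.

\section{Measure-theoretic upper expectation}\label{sec:measure}

For $P\in\PP(\Omega)$ let $s\mapsto P_s\in\PP(X)$ be a Borel version
of the conditional distribution of the next outcome.
The \emph{total cost} of $P$ is
\[
  C(P):=\sum_{n\ge0}\int c(\omega^n,P_{\omega^n})\,P(d\omega).
\]
For $P\in\PP(X^k)$ we define $C(P)$ by the same formula with $n<k$.
Put
\begin{equation}\label{eq:meas}
  \Em\xi:=\sup_{P\in\PP(\Omega):\,C(P)<\infty}\left(\int\xi\,dP-C(P)\right),
\end{equation}
using the outer integral if $\xi$ is not measurable,
and $\Pm(E):=\Em1_E$.
Measurable selection gives measures of arbitrarily small total cost,
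so $\Em\xi\ge0$.

In the prequential protocol $C(P)<\infty$ means that, $P$-almost surely,
each $p_n$ is a Borel function of $y_1,\dots,y_{n-1}$
and is the conditional distribution of $y_n$.
Thus $P$ ranges over the laws generated by Borel forecasting systems,
and in the binary protocol $\Pm$ is the same as in \cite{vovk}.

\section{Main results}\label{sec:result}

\begin{theorem}\label{thm:main}
  Let $\xi:\Omega\to[0,\infty]$ be u.s.a.
  Suppose that $\xi$ is bounded or that $c$ takes only the values
  $0$ and $\infty$. Then
  \[
    \Eg\xi=\Em\xi,
  \]
  and the infimum in \eqref{eq:game} does not change
  when $V$ is required to be Borel.
  In particular, $\Pg(E)=\Pm(E)$ for all analytic events
  in the prequential protocol with any Polish outcome space.
\end{theorem}

\begin{remark}
  One of the two alternative assumptions is needed.
  Let $X=\{0,1,2,\dots\}$.
  Give cost $0$ to $(\delta_0+\delta_1)/2$,
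  cost $1$ to each $\mu_k:=(1-1/k)\delta_1+(1/k)\delta_k$, $k\ge2$,
  and cost $\infty$ to all other measures.
  Let $\xi(\omega)$ be the first term of $\omega$ different from $1$,
  with $\xi(111\dots):=1$.
  If $C(P)<\infty$, the $\mu_k$ are almost surely used finitely often,
  so $P\{111\dots\}=0$.
  Each use adds $1$ to the cost and at most $1$ to the expected payoff.
  So $\Em\xi=0$.
  Now let $V$ be as in \eqref{eq:game}.
  Every situation has an infinite continuation along which $V$
  does not increase, so $V(1^nk)\ge k$, where $1^n$ is a run of $n$ ones.
  Using $\mu_k$ we get $(1-1/k)V(1^{n+1})\le V(1^n)$ for all $k$.
  Hence $V(1^n)$ is non-increasing, and $\Eg\xi\ge1$.
\end{remark}

The next two theorems concern the binary protocol.

\begin{theorem}\label{thm:counter}
  \textup{(a)} There is a universally measurable event $E$
  with $\Pm(E)=0$ and $\Pg(E)=1$.

  \textup{(b)} There is a coanalytic event $E$ with $\Pm(E)=0$
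  such that $V(\Lambda)\ge1$ for every Borel supermartingale $V$
  with $\liminf_nV(\omega^n)\ge1$ on $E$.
\end{theorem}

Part (b) shows that the Borel clause of Theorem \ref{thm:main}
fails for coanalytic events.
Whether the equality itself holds for them depends on set theory.
For $D\subseteq[0,1]$ let $\Pi_D:=(D\times\{0,1\})^\infty$.
Recall that the $\mathbf\Sigma^1_2$ sets are the projections of coanalytic sets
and that $L$ is the constructible universe.

\begin{theorem}\label{thm:exact}
  Let $D\subseteq[0,1]$ be a countable set that has at least two elements
  and meets $(0,1)$. The following are equivalent:
  \begin{enumerate}
  \item[\textup{(a)}] $\Pg(E)=\Pm(E)$ for all coanalytic $E\subseteq\Pi_D$;
  \item[\textup{(b)}] $\Pg(E)=\Pm(E)$ for all $\mathbf\Sigma^1_2$ sets
    $E\subseteq\Pi_D$;
  \item[\textup{(c)}] every uncountable coanalytic subset of $\{0,1\}^\infty$
    contains a non-empty perfect set.
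  \end{enumerate}
  For $D=[0,1]$, statement \textup{(a)} implies \textup{(c)}
  and also implies that $\omega_1$ is a Mahlo cardinal in $L$.
\end{theorem}

Statement (c) is false in $L$.
It is true after the L\'evy collapse of an inaccessible cardinal to $\omega_1$
(see \cite{jech}, Chapters 25 and 26).
Collapsing the least inaccessible of $L$ therefore gives a model
in which the equality holds for all coanalytic events with rational forecasts
but fails for some coanalytic event with real forecasts.

\begin{theorem}\label{thm:det}
  \textup{(a)} In the binary protocol, $\Pg(E)=\Pm(E)$ for all coanalytic $E$
  if there is a measurable cardinal,
  and for all projective $E$ if there are infinitely many Woodin cardinals.

  \textup{(b)} Assume $\mathrm{ZF}+\mathrm{DC}+\mathrm{AD}_{\mathbb R}$,
  where $\mathrm{AD}_{\mathbb R}$ says that all games on the reals
  are determined.
  Then $\Eg\xi=\Em\xi$ for every Polish $X$, every cost function
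  (semianalytic or not), and every bounded $\xi$.
\end{theorem}

So the extension of Vovk's theorem to coanalytic events is independent of ZFC,
provided measurable cardinals are consistent.

We end this section with the easy inequality.
In the binary protocol it holds for all events (\cite{vovk}, Theorem 2).
In general we cannot integrate $V$,
and we argue along a single path, in the manner of Dubins and Savage \cite{ds}.

\begin{lemma}\label{lem:easy}
  If $\xi\ge0$ is universally measurable, then $\Eg\xi\ge\Em\xi$.
\end{lemma}
\begin{proof}
  Let $V$ be as in \eqref{eq:game} and let $C(P)<\infty$.
  By Luzin's theorem it suffices to prove
  $\int\eta\,dP-C(P)\le V(\Lambda)$
  for bounded upper semicontinuous $\eta$ with $0\le\eta\le\xi$.
  Let $P^s$ be the law of the path that starts with $s$
  and continues according to the kernels $P_t$, and put
  \[
    M(s):=\int\Bigl(\eta(\omega)-\sum_{n\ge|s|}c(\omega^n,P_{\omega^n})\Bigr)
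    P^s(d\omega).
  \]
  Then $M$ is universally measurable and bounded above,
  and $M(s)=\int M(sx)P_s(dx)-c(s,P_s)$.
  If $\delta>0$ and $M(s)>V(s)+\delta$,
  then $M(sx)>V(sx)+\delta$ for some $x$,
  since otherwise $TV(s)\ge M(s)-\delta>V(s)$.

  So if $M(\Lambda)>V(\Lambda)$, there are $\delta>0$ and $\omega$
  with $M(\omega^n)>V(\omega^n)+\delta$ for all $n$.
  Upper semicontinuity gives $\limsup_nM(\omega^n)\le\eta(\omega)$.
  Hence $\liminf_nV(\omega^n)\le\eta(\omega)-\delta<\xi(\omega)$,
  a contradiction.
\end{proof}

\section{Proof of the inequality $\le$ in Theorem \ref{thm:main}}
\label{sec:proof}

We need three results from descriptive set theory
(\cite{kechris}, Theorems 28.5, 31.1, and 35.10 in its dual form).
\begin{description}
\item[Novikov's theorem.]
  If a Borel set is covered by coanalytic sets $C_1,C_2,\dots$,
  it can be partitioned into Borel sets $A_k\subseteq C_k$.
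\item[Boundedness theorem.]
  A well-founded analytic relation on a Polish space has countable rank.
\item[Reflection theorem.]
  Let $\Phi$ be a property of subsets of a Polish space $W$
  such that $\{y\mid\Phi(A_y)\}$ is coanalytic
  for every Polish $W'$ and analytic $A\subseteq W'\times W$.
  Then every analytic set with property $\Phi$
  is contained in a Borel set with property $\Phi$.
\end{description}

The first step replaces u.s.a.\ supermartingales by Borel ones.

\begin{lemma}\label{lem:borel}
  Let $G$ be a bounded u.s.a.\ supermartingale
  and $B:S\to[0,\infty]$ a Borel function with $TG\le B$.
  Then there is a bounded Borel supermartingale $V\ge G$ with $TV\le B$.
\end{lemma}
\begin{proof}
  Let $G\le K$.
  For $A\subseteq S\times(\mathbb Q\cap[0,K])$ put
  $f_A(s):=\sup(\{0\}\cup\{q\mid(s,q)\in A\})$,
  and let $\Phi(A)$ say that $Tf_A\le B$.
  For an analytic family $(A_y)$ the function $(y,s)\mapsto Tf_{A_y}(s)$
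  is u.s.a., so the set of $y$ for which $\Phi(A_y)$ fails is analytic.
  Applying the reflection theorem to $\{(s,q)\mid q<G(s)\}$,
  we obtain a Borel $B_0$ with $G\le B_0\le K$ and $TB_0\le B$.

  Since $TG\le G\le B_0$, we can repeat this with $B_0$ in place of $B$,
  and so on.
  We get Borel $B_n$ with $G\le B_n\le K$ and $TB_{n+1}\le B_n$.
  Take $V:=\inf_nB_n$.
\end{proof}

Say that $G:S\to[0,\infty]$ \emph{covers} $\xi$ if, for each Borel $B\ge G$,
we have $\liminf_nB(\omega^n)\ge\xi(\omega)$ outside a null set.
If $G$ is Borel, it is enough to check this for $B=G$.
If $G_k$ covers $\xi_k$ for $k\in\N$, then $\sup_kG_k$ covers $\sup_k\xi_k$.
Infima need an argument.

\begin{lemma}\label{lem:levy}
  If bounded u.s.a.\ supermartingales $G_1,G_2,\dots$ all cover $\xi$,
  then $\inf_kTG_k$ covers $\xi$.
\end{lemma}
\begin{proof}
  Let $B\ge\inf_kTG_k$ be Borel, and fix rationals $0<a<b$.
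  It suffices to show that
  \[
    N_{a,b}:=\{\omega\mid\liminf_nB(\omega^n)<a,\ \xi(\omega)>b\}
  \]
  is null.
  By Novikov's theorem, $\{B<a\}$ can be partitioned
  into Borel sets $A_k\subseteq\{TG_k<a\}$.
  Lemma \ref{lem:borel} gives Borel supermartingales $V_k\ge G_k$
  with $TV_k\le a$ on $A_k$.
  Outside a null set $N$ we have $\liminf_nV_k(\omega^n)\ge\xi(\omega)$
  for all $k$.

  Define $Z$ as the capital of the following gambler, who is idle at $\Lambda$.
  When he is idle, having completed $j$ trades, his capital is $a+j(b-a)$.
  If he is idle in a situation $s\in A_k$, he starts a trade.
  In the subsequent situations $t$ his capital is
  \[
    Z(t):=j(b-a)+\min(V_k(t),b),
  \]
  up to and including the first $t$ with $V_k(t)\ge b$.
  At that point the trade is completed,
  his capital is $a+(j+1)(b-a)$, and he is idle again.

  The function $Z$ is Borel and non-negative.
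  We have $TZ\le Z$ at the start of a trade because $TV_k\le a$ on $A_k$,
  during a trade because $TV_k\le V_k$,
  and trivially in the remaining situations.
  On $N_{a,b}\setminus N$ every trade is completed
  and is followed by another.
  Since $Z\ge j(b-a)$ after $j$ trades, $Z\to\infty$ there.
\end{proof}

Until further notice $0\le\xi\le K$, where $K\in\N$.
We represent $\xi$ in the form
\begin{equation}\label{eq:suslin}
  \xi(\omega)=\sup_{w\in I^\infty}\inf_ng(\omega^n,w^n),
\end{equation}
where $I=\N$ and $g:\bigcup_n(X^n\times I^n)\to[0,K]$ is Borel
and does not increase when its arguments are extended.
To do so, enumerate the rationals in $[0,K]$ as $q_1,q_2,\dots$,
and write $\{\xi>q_i\}$ as the projection
of a closed set $F_i\subseteq\Omega\times\N^\infty$.
Let $F$ be the closed set of all $(\omega,w)$
with $(\omega,(w_2,w_3,\dots))\in F_{w_1}$.
For $n\ge1$ let $g(s,v):=q_{v_1}$ if $(s,v)$ lies in the closure
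of the projection of $F$ to $X^n\times I^n$, and $g(s,v):=0$ otherwise.
Put $g(\Lambda,\Lambda):=K$.

In what follows $m$ ranges over the non-empty finite subsets of $I$,
directed by inclusion, and $u$ over finite sequences of such subsets.
Let $\xi_u$ be defined by \eqref{eq:suslin}
with $w$ restricted by $w_i\in u_i$ for $i\le|u|$.
Then $\xi_\Lambda=\xi$ and $\xi_u=\sup_m\xi_{um}$.
Put
\begin{align}
  G_{0,u}(s)&:=\max\{g(s^j,v)\mid v\in u_1\times\dots\times u_j\},
  \qquad j:=\min(|s|,|u|),\label{eq:G0}\\
  G_{\alpha,u}&:=\sup_m\,\inf_{\beta<\alpha}TG_{\beta,um}
  \qquad\text{for ordinals }\alpha>0.\label{eq:G}
\end{align}
The function $G_{0,u}(s)$ does not increase when $s$ or $u$ is extended,
and $G_{0,u}(\omega^n)\ge\xi_u(\omega)$ for all $n$ and $\omega$.

\begin{lemma}\label{lem:cover}
  For countable $\alpha$, the function $G_{\alpha,u}$
  is a u.s.a.\ supermartingale, is at most $G_{0,u}$,
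  does not decrease when the sets $u_i$ are enlarged, and covers $\xi_u$.
\end{lemma}
\begin{proof}
  For $\alpha=0$ this is clear from the preceding remarks.
  Let $\alpha>0$ and argue by induction.
  The functions $\inf_{\beta<\alpha}TG_{\beta,um}$
  are u.s.a.\ supermartingales.
  They are at most $TG_{0,um}\le G_{0,um}\le G_{0,u}$,
  are monotone in $m$ and in each $u_i$,
  and cover $\xi_{um}$ by Lemma \ref{lem:levy}.
  It remains to take the increasing limit in $m$.
\end{proof}

The next lemma links the recursion \eqref{eq:G} to probability measures.

\begin{lemma}\label{lem:rank}
  If $a>\Em\xi$, then $G_{\rho,\Lambda}(\Lambda)\le a$
  for some countable ordinal $\rho$.
\end{lemma}
\begin{proof}
  Let $\mathcal T$ be the set of pairs $(P,u)$ with $P\in\PP(X^{|u|})$ and
  \[
    \int G_{0,u}\,dP-C(P)>a.
  \]
  For elements of $\mathcal T$ write $(P',u')\prec(P,u)$
  if $u'=um$ for some $m$ and $P$ is the marginal of $P'$ on $X^{|u|}$.
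  The kernels $P_s$ can be chosen jointly Borel in $(P,s)$
  (\cite{bs}, Proposition 7.27).
  So $C$ is lower semianalytic on each $\PP(X^n)$, and $\prec$ is analytic.

  We claim that $\prec$ is well-founded.
  By Kolmogorov's extension theorem, an infinite descending sequence
  would give $P\in\PP(\Omega)$ and an infinite sequence $\bar u$
  of finite sets such that
  \[
    \int G_{0,\bar u^n}(\omega^n)\,P(d\omega)-C(P|_{X^n})>a
  \]
  for all large $n$.
  The costs increase to $C(P)$, which is therefore finite.
  The integrands decrease to a limit $\eta(\omega)$.
  For each $\omega$, the sequences $v\in\bar u_1\times\dots\times\bar u_n$
  with $g(\omega^n,v)\ge\eta(\omega)$ form an infinite finitely branching tree.
  By K\"onig's lemma and \eqref{eq:suslin}, $\eta(\omega)\le\xi(\omega)$.
  Hence $\int\xi\,dP-C(P)\ge a$, contrary to the choice of $a$.

  Next we prove, by induction on $\alpha$, that
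  \begin{equation}\label{eq:rank}
    \int G_{\alpha,u}\,dP-C(P)>a
    \quad\Longrightarrow\quad
    (P,u)\in\mathcal T\text{ and has rank at least }\alpha.
  \end{equation}
  Membership follows from $G_{\alpha,u}\le G_{0,u}$.
  Let $\beta<\alpha$.
  By \eqref{eq:G} and monotone convergence,
  $\int TG_{\beta,um}\,dP-C(P)>a$ for some $m$.
  Choose a universally measurable kernel $s\mapsto\mu_s$
  that nearly attains the supremum defining $TG_{\beta,um}(s)$,
  and make it Borel by a change on a $P$-null set.
  Let $P'(ds,dx):=P(ds)\mu_s(dx)$.
  Since $C(P')=C(P)+\int c(s,\mu_s)P(ds)$,
  a close enough approximation gives $\int G_{\beta,um}\,dP'-C(P')>a$.
  Thus $(P',um)\prec(P,u)$, and $(P',um)$ has rank at least $\beta$.
  This proves \eqref{eq:rank}.

  By the boundedness theorem, some countable $\rho$ exceeds all ranks.
  Apply \eqref{eq:rank} with $\alpha=\rho$ and $u=\Lambda$.
\end{proof}

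\begin{proof}[Proof of Theorem \ref{thm:main}]
  In view of Lemma \ref{lem:easy}, it suffices to find,
  for each finite $a>\Em\xi$, Borel supermartingales as in \eqref{eq:game}
  with initial values at most $a+\epsilon$, for arbitrarily small $\epsilon>0$.

  Suppose $\xi\le K$, and take $\rho$ from Lemma \ref{lem:rank}.
  Lemma \ref{lem:borel} gives a Borel supermartingale $V\ge G_{\rho,\Lambda}$
  with $TV(\Lambda)\le a$.
  By Lemma \ref{lem:cover}, $\liminf_nV(\omega^n)\ge\xi(\omega)$
  outside a null set $N$.
  Reset $V(\Lambda):=a$.
  Let $Z$ be a Borel supermartingale with $Z(\Lambda)\le1$
  that tends to $\infty$ on $N$.
  For $\epsilon\in(0,1)$, the supermartingale
  \begin{equation}\label{eq:mix}
    (1-\epsilon)V+\epsilon Z+\epsilon K
  \end{equation}
  has lower limit at least $\xi$ on every path
  and starts from at most $a+\epsilon(1+K)$.

  Now let $\xi$ be arbitrary and let $c$ take only the values $0$ and $\infty$.
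  By the bounded case there are Borel supermartingales $V_k$
  with $V_k(\Lambda)\le a$ that cover $\min(\xi,k)$.
  Truncating, we may assume $V_k\le k$.
  By Lemma \ref{lem:levy}, $\inf_{k\ge j}V_k\ge\inf_{k\ge j}TV_k$
  covers $\min(\xi,j)$.
  So $V:=\sup_j\inf_{k\ge j}V_k$ is a Borel supermartingale
  that covers $\xi$, and $V(\Lambda)\le a$.
  Choose $Z$ as before and use $V+\epsilon Z$,
  which is a supermartingale because $T$ is sublinear.
\end{proof}

\section{Proof of Theorem \ref{thm:counter}}\label{sec:counter}

In the binary protocol, for any supermartingale $V$, situation, and forecast,
at least one outcome does not increase $V$.
Call the smallest such outcome \emph{cautious}.

Fix $p\in(0,1)$ and $p'\in[0,1]\setminus\{p\}$.
A \emph{block} with \emph{label} $n\ge0$ consists of $n$ rounds
with forecast $p'$ followed by one round with forecast $p$.
The outcome of the last round is the \emph{result} of the block.
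Blocks with labels $n\ge2$ are \emph{queries}.
Given $z\in\{0,1\}^\infty$, a query and its label $n$ are \emph{live}
if $z_n=1$.
Let $F_z$ be the set of infinite sequences of blocks
that contain infinitely many live queries, all with result $1$.

For $U\subseteq\{0,1\}^\infty$ let $E_U$ be the set of infinite sequences
$\omega$ of blocks such that the labels $0$ and $1$, read in order,
spell an infinite sequence $z(\omega)\in U$, and $\omega\in F_{z(\omega)}$.
Thus Forecaster reveals $z$ at his own pace,
and the live queries are the occasions for profitable bets.
The set $E_U$ is the preimage of $U$ under a Borel map with Borel domain.
So it is coanalytic, or universally measurable, whenever $U$ is.

Recall that $U$ is \emph{universally null}
if every finite non-atomic Borel measure gives it outer measure zero.

\begin{lemma}\label{lem:coding}
  If $U$ is universally null, then $\Pm(E_U)=0$.
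  If $U$ is uncountable, then $\Pg(E_U)=1$.
\end{lemma}
\begin{proof}
  Let $C(P)=0$.
  For fixed $z$, we know that a live query is in its last round
  as soon as the forecast $p$ is announced.
  Its result is then $1$ with conditional probability $p<1$.
  So $P(F_z)=0$.
  The distribution of $z(\omega)$, on the set where it is defined,
  has countably many atoms, and its non-atomic part vanishes on $U$.
  Up to a $P$-null set, $E_U$ is therefore contained
  in countably many of the $F_z$.
  This proves the first statement.

  For the second, let $V$ be a supermartingale with $V(\Lambda)<1$.
  For a finite sequence of blocks $t$, let $t[n,y]$ be $t$
  followed by the block with label $n$ and result $y$
  whose other outcomes are cautious. Then
  \begin{equation}\label{eq:block}
    (1-p)V(t[n,0])+pV(t[n,1])\le V(t).
  \end{equation}
  For rational $\epsilon>0$ put
  \[
    A(t,\epsilon):=\{n\ge2\mid V(t[n,1])\le V(t)+\epsilon\}.
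  \]
  There are only countably many such sets.
  So we can choose $z\in U$ whose set of non-live query labels,
  $\{n\ge2\mid z_n=0\}$, is none of them.

  Suppose we have built a finite sequence of blocks $s$ with $V(s)<1$,
  and let $\epsilon>0$ be rational.
  Let $b$ be the infimum of $V$ over the extensions of $s$
  by finitely many (possibly zero) non-live queries, with arbitrary outcomes.
  Choose such an extension $t$ with $V(t)\le\min(V(s),b+p\epsilon)$.
  For every non-live $n\ge2$ we have $V(t[n,0])\ge b\ge V(t)-p\epsilon$,
  and \eqref{eq:block} gives $V(t[n,1])\le V(t)+\epsilon$.
  Thus $A(t,\epsilon)$ contains all non-live query labels.
  By the choice of $z$ it also contains a live label $n$.
  Pass to $t[n,1]$, and append a block with cautious outcomes
  whose label is the next bit of $z$.
  The new value of $V$ is at most $V(s)+\epsilon$.

  Start from $\Lambda$ and repeat this step with $\epsilon_1,\epsilon_2,\dots$
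  such that $\sum_k\epsilon_k<1-V(\Lambda)$.
  We obtain $\omega\in E_U$ with $\liminf_nV(\omega^n)<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
  (a) Uncountable universally null sets exist in ZFC (see \cite{miller}),
  and they are universally measurable.
  Apply Lemma \ref{lem:coding}.

  (b) Let $W\subseteq[0,1]\times([0,1]\times\{0,1\}^\infty)$
  be a coanalytic set whose sections $W_x$ include
  all coanalytic subsets of $[0,1]\times\{0,1\}^\infty$.
  By Kond\^o's uniformization theorem (\cite{kechris}, Theorem 36.14),
  the set $\{(x,y)\mid(x,y)\in W_x\}$ contains the coanalytic graph
  of a partial function $f$ defined on its whole projection.
  Let $E$ be the coanalytic event that $p_1$ is in the domain of $f$,
  $p_n=1/2$ for $n\ge2$, and $(y_2,y_3,\dots)=f(p_1)$.
  A forecasting system fixes $p_1$, so $\Pm(E)=0$.

  Let $V$ be a Borel supermartingale.
  Let $b(x)$ be the sequence $(y_2,y_3,\dots)$ obtained
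  when the forecasts are $x,1/2,1/2,\dots$ and all outcomes are cautious.
  The function $b$ is Borel, so its graph is $W_x$ for some $x$.
  Then $f(x)=b(x)$, and we have a path in $E$
  along which $V$ never exceeds $V(\Lambda)$.
\end{proof}

\begin{remark}
  The event in (a) lives on the four-element space
  $X=\{p,p'\}\times\{0,1\}$.
  Lemma \ref{lem:coding} and its proof remain valid
  if Forecaster may randomize between $p$ and $p'$.
  So the example also applies to finite-state imprecise models
  with closed convex sets of transition probabilities, as in \cite{tjoens}.
\end{remark}

\section{Proof of Theorem \ref{thm:exact}}

We use two classical facts (see \cite{jech}, Chapter 25).
First, (c) holds if and only if $\omega_1$ is inaccessible in $L[r]$
for every real $r$.
Second, if $X$ is countable, each $\mathbf\Sigma^1_2$ subset of $X^\infty$
is the projection of the set of branches of a tree on $X\times\omega_1$
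that belongs to $L[r]$ for some real $r$ (the Shoenfield tree).

\begin{proof}[Proof of the equivalence]
  Clearly (b) implies (a).
  Suppose (c) fails, and let $U$ be an uncountable coanalytic set
  with no non-empty perfect subset.
  Being universally measurable, $U$ is universally null.
  Lemma \ref{lem:coding}, with $p,p'\in D$, shows that (a) fails.
  This argument also applies to $D=[0,1]$.

  Assume (c), and let $E\subseteq\Pi_D$ be $\mathbf\Sigma^1_2$.
  We may take $X=D\times\{0,1\}$, with the discrete topology.
  Indeed, a supermartingale can be frozen at the first forecast outside $D$,
  and a forecasting system gains nothing by leaving $D$.
  Now $S$ is countable, so every function on $S$ is Borel
  and is coded by a real.
  Choose a real $r$ such that $L[r]$ contains an enumeration of $D$
  and a Shoenfield tree for $E$.
  With $I=\omega_1$, $K=1$, and $g$ the indicator of this tree,
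  \eqref{eq:suslin} holds for $\xi=1_E$.
  Define $G_{\alpha,u}$ by \eqref{eq:G0} and \eqref{eq:G}
  for all ordinals $\alpha$.

  On a countable space, integrals commute with arbitrary directed suprema.
  So the $G_{\alpha,u}$ are again supermartingales,
  bounded by $G_{0,u}$ and monotone in the $u_i$.
  The proof of Lemma \ref{lem:rank} also applies,
  except that the ranks need no longer be countable.
  Given $a>\Pm(E)$, it yields an ordinal $\rho$
  with $G_{\rho,\Lambda}(\Lambda)\le a$.

  The recursion uses only arithmetic operations
  and suprema and infima over $D$, over ordinals,
  and over finite sets of ordinals.
  It therefore gives the same result when carried out in $L[r]$.
  In particular, for $\alpha>0$ each family
  \[
    \mathcal G_{\alpha,u}:=\{G_{\beta,u}\mid\beta<\alpha\}
  \]
  is, up to coding, a set of reals belonging to $L[r]$.
  By (c), $L[r]$ contains only countably many reals
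  and countably many sets of reals.
  So each family is countable,
  and there are only countably many distinct families $\mathcal G$.

  Apply Lemma \ref{lem:levy} to each $\mathcal G$, with the payoff
  $\omega\mapsto\inf_{G\in\mathcal G}\liminf_nG(\omega^n)$.
  We obtain a single null set $N$ such that,
  for all $\omega\notin N$, $\alpha>0$, and $u$,
  \[
    \liminf_n\,\inf_{\beta<\alpha}TG_{\beta,u}(\omega^n)
    \ge\inf_{\beta<\alpha}\,\liminf_nG_{\beta,u}(\omega^n).
  \]
  By \eqref{eq:G}, the identity $\xi_u=\sup_m\xi_{um}$,
  and induction on $\alpha$, it follows that
  $\liminf_nG_{\alpha,u}(\omega^n)\ge\xi_u(\omega)$
  for all $\omega\notin N$, $\alpha$, and $u$.
  Using \eqref{eq:mix} with $V=G_{\rho,\Lambda}$, we get $\Pg(E)\le a$.
  The inequality $\Pg(E)\ge\Pm(E)$ is Theorem 2 of \cite{vovk}.
\end{proof}

\begin{proof}[Proof of the last statement]
  Assume (a) for $D=[0,1]$.
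  We already know that (c) holds, so $\omega_1$ is inaccessible in $L$.
  Let $\WO\subseteq(0,1)$ be the coanalytic set of codes of countable ordinals,
  under a fixed Borel coding, and let $|q|$ be the ordinal coded by $q$.

  We modify the event of Section \ref{sec:counter}.
  A block now has two rounds.
  Its first forecast is its label, and its second forecast is $p=1/2$.
  The labels $0$ and $1$ must spell a code $z$
  for a structure isomorphic to $(L_\gamma,\in,d)$,
  where $\gamma$ is a countable limit ordinal
  and $d\in L_\gamma$ is a set of ordinals.
  Every other label must be some $q\in\WO$ with $|q|<\gamma$,
  and this query is live if $|q|\in d$.
  The event $E$ requires, in addition,
  infinitely many live queries, all with result $1$.
  The conditions on $z$ and $q$ of being such codes are coanalytic.
  On such codes, the relations $|q|<\gamma$ and $|q|\in d$
  are both relatively analytic and relatively coanalytic.
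  Hence $E$ is coanalytic.

  A forecasting system uses only countably many labels,
  so the ordinals they code lie below some countable $\delta$.
  Which queries are live then depends only on $d\cap\delta$.
  This set belongs to $L$, so it has only countably many possible values.
  As in Lemma \ref{lem:coding}, $\Pm(E)=0$.
  By (a) there is a supermartingale $V$ with $V(\Lambda)<1$
  and $\liminf_nV(\omega^n)\ge1$ on $E$.

  Let $\theta$ be a large regular cardinal,
  let $M$ be a countable elementary submodel of $H_\theta$ containing $V$,
  and let $\delta:=M\cap\omega_1$.
  Let $d\in L$ be a cofinal subset of $\delta$,
  and let $z$ code $(L_\gamma,\in,d)$ for a suitable countable $\gamma>\delta$.
  Define $A(t,\epsilon)\subseteq\WO$ as in Lemma \ref{lem:coding},
  and run the construction given there, using only labels from $M$.
  It cannot succeed, since it would give a path in $E$
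  on which the lower limit of $V$ is less than $1$.
  So for some $t\in M$ and some rational $\epsilon$,
  the set $A(t,\epsilon)\cap M$ is exactly the set of non-live query labels
  in $M$.
  By elementarity the set
  \[
    d^*:=\{|q|\mid q\in\WO\setminus A(t,\epsilon)\}\in M
  \]
  satisfies $d^*\cap\delta=d$.
  By elementarity again, $d^*$ is unbounded in $\omega_1$
  and $d^*\cap\delta$ has order type $\delta$.

  Thus every constructible cofinal subset of $\delta$ has order type $\delta$;
  that is, $\delta$ is regular in $L$.
  The ordinals of the form $M\cap\omega_1$ contain a closed unbounded set.
  Hence $\omega_1$ is Mahlo in $L$.
\end{proof}

\section{Proof of Theorem \ref{thm:det}}\label{sec:det}

We use the following facts.
Games of length $\omega$ with real moves and coanalytic payoff sets
are determined if there is a measurable cardinal,
and those with projective payoff sets are determined
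if there are infinitely many Woodin cardinals
(\cite{martin70,martinsteel}; see also \cite{neeman}).
Under $\mathrm{ZF}+\mathrm{DC}+\mathrm{AD}_{\mathbb R}$
every subset of a Polish space is universally measurable
and every relation on the reals can be uniformized.
The inequality $\ge$ thus follows from \cite{vovk} in part (a)
and from the proof of Lemma \ref{lem:easy} in part (b).

Let $0\le\xi\le K$ and $a>0$, and consider the following game,
in which $v_0:=a$.
In round $n$, with $s=(x_1,\dots,x_{n-1})$,
Player I announces $\mu_n\in\PP(X)$ and a code for a Borel function
$h_n:X\to[0,K]$ that vanishes outside the support of $\mu_n$ and satisfies
\[
  \int h_n\,d\mu_n-c(s,\mu_n)\ge v_{n-1}.
\]
Player II then announces $x_n$ with $v_n:=h_n(x_n)>0$.
The first player to break a rule loses.
If nobody does, I wins if and only if
$\liminf_nv_n\le\xi(x_1,x_2,\dots)$.

In the binary protocol a move of I is just a forecast and two numbers.
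For $\xi=1_E$ and $K=1$, the winning set of I is then coanalytic,
or projective, if $E$ is.
So the game is determined under each of our hypotheses,
and the theorem follows from the next two lemmas.

\begin{lemma}
  If I has a winning strategy, then $\Em\xi\ge a$.
\end{lemma}
\begin{proof}
  Fix $\epsilon>0$.
  Draw $x_n$ from the measure $\mu_n$ given by the strategy
  for as long as all earlier $v_i$ are positive.
  Once some $v_i$ is $0$, put $v_n:=0$ in all later rounds $n$
  and draw $x_n$ from a measure of cost at most $\epsilon2^{-n}$.
  This defines a law $P$:
  in (a) only countably many situations are reached,
  and in (b) all functions are universally measurable.

  Let $c_n$ be the cost incurred in round $n$.
  Then $v_n-\sum_{i\le n}(c_i-\epsilon2^{-i})$ is a $P$-submartingale
  that starts from $a$ and is bounded above.
  Hence $C(P)<\infty$ and $v_n$ converges almost surely.
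  The limit is at most $\xi$, because either it is $0$
  or the path is a legal play won by I.
  So $\int\xi\,dP\ge\lim_n\int v_n\,dP\ge a-\epsilon+C(P)$.
\end{proof}

\begin{lemma}
  If II has a winning strategy, then $\Eg\xi\le a$.
\end{lemma}
\begin{proof}
  Fix $\epsilon>0$.
  We recursively call some situations \emph{active}.
  To each active $s$ we attach a position that is consistent with the strategy,
  has outcomes $s$, and has current value $v(s)$.
  The situation $\Lambda$ is active, with $v(\Lambda)=a$.

  Let $s$ be active, with $|s|=n$.
  Let $b(x)$ be the infimum of $h(x)$ over the legal moves $(\mu,h)$
  that II answers by $x$, with $\inf\emptyset:=K$.
  We claim that $\int_*b\,d\mu\le v(s)+c(s,\mu)$ for all $\mu$.
  Otherwise there are a Borel $f$ with $0\le f\le b$ and $\delta>0$
  such that $h:=(f-\delta)^+1_{\operatorname{supp}\mu}$
  gives a legal move $(\mu,h)$.
  The answer $x$ to this move satisfies $0<h(x)<b(x)$,
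  contrary to the definition of $b$.

  If $b(x)<K$, call $sx$ active, and extend the position
  by a move that is answered by $x$ and has $h(x)<b(x)+\epsilon2^{-n-1}$.
  (In (b) these moves are chosen by uniformization.)
  Put $V(s):=v(s)+\epsilon2^{-|s|}$ for active $s$ and $V(s):=K$ otherwise.
  For active $s$ we have $V(sx)\le b(x)+\epsilon2^{-|s|}$,
  and extensions of inactive situations are inactive.
  So $V$ is a supermartingale.
  A path that is always active comes from a play won by II,
  so on it $\liminf_nV(\omega^n)>\xi(\omega)$.
  On every other path $V$ is eventually $K$.
  Hence $\Eg\xi\le a+\epsilon$.
\end{proof}

\section{Application to limit theorems and minimax duality}
\label{sec:application}

Consider a Borel property of $(p_1,y_1,p_2,y_2,\dots)$
that holds almost surely whenever the $p_n$ are the conditional distributions
of the $y_n$.
Examples are the martingale strong laws
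and laws of the iterated logarithm for real-valued or vector-valued outcomes.
Apply Theorem \ref{thm:main} to the payoff that is $\infty$
where the property fails and $0$ elsewhere.
It gives one Borel supermartingale with finite initial value
that tends to $\infty$ on every sequence violating the property.
So every such law has a game-theoretic version with a Borel capital process.

Theorem \ref{thm:main} also gives a minimax theorem.
Let $\xi\ge0$ be bounded and u.s.a.,
let $V$ range over the bounded Borel supermartingales,
and let $P$ range over all of $\PP(\Omega)$.
Write $\Delta V(\omega):=\liminf_nV(\omega^n)-V(\Lambda)$
for the gambler's gain. Then
\[
  \inf_V\sup_P\int(\xi-\Delta V)\,dP=\sup_P\inf_V\int(\xi-\Delta V)\,dP.
\]
Indeed, the left-hand side is at most $\Eg\xi=\Em\xi$,
by the Borel clause of the theorem and truncation of $V$.
The right-hand side is at least $\Em\xi$,
since $\int\Delta V\,dP\le C(P)$ by Fatou's lemma.
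The inequality $\ge$ between the two sides is trivial.
This is an infinite-horizon theorem of the kind conjectured
in \cite{frongillo}, for one-round prices of the form \eqref{eq:T}.
We make no claim about prices that have no such representation.

Two questions remain open.
We have not found the exact consistency strength
of the equality for coanalytic events with real forecasts;
Theorems \ref{thm:exact} and \ref{thm:det} place it
between a Mahlo cardinal and a measurable cardinal.
Also, our proof of Theorem \ref{thm:det}(a) does not cover
uncountable outcome spaces,
where it would need a measurable winning strategy for Player I.

\end{document}
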